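\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\pf}[1]{\mathcal P(#1)/\mathrm{Fin}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\Name}{\mathrm{Name}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[How wide must a graph be to pin down $\pf\w$?]
{How wide must a graph be\\ to pin down $\pf\w$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

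\begin{abstract}
We determine which countable families of trivial automorphisms of $\pf\w$ can
commute with a nontrivial automorphism. The answer is an isoperimetric condition
on the graph that the family draws on $\w$. If the size of every finite set is
bounded by a fixed iterated exponential of the size of its boundary, then every
commuting automorphism is trivial, with no hypothesis beyond \zfc. In all other
cases, the Continuum Hypothesis gives $2^\cont$ commuting automorphisms.

In particular, the flow $\beta G\setminus G$ of a countably infinite group $G$ has
only trivial automorphisms if $G$ is not locally virtually cyclic, and otherwise
the Continuum Hypothesis gives it nontrivial ones.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{flow} of a countable group $G$ is an action of $G$ by homeomorphisms on a
compact Hausdorff space, and an \emph{automorphism} of the flow is an
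autohomeomorphism that commutes with the action. Each action of $G$ on a countably
infinite set $X$ gives a flow on the \v Cech--Stone remainder
$X^*=\beta X\setminus X$. An autohomeomorphism of $X^*$ is \emph{trivial} if it is
induced by a bijection between two cofinite subsets of $X$. Let us call the flow
$X^*$ \emph{rigid} if all of its automorphisms are trivial.

Rudin \cite{Rudin} showed that the Continuum Hypothesis (\ch) gives $X^*$ as many
as $2^\cont$ autohomeomorphisms, while only $\cont$ are trivial. Shelah
\cite{Shelah} showed that consistently they are all trivial, and this is now known
to follow from the Open Coloring Axiom \cite{DFV}. So all of these flows are
consistently rigid. The problem solved here is to say which of them are rigid
outright. For a group acting on itself by left translation, the answer is as
follows.

\begin{theorem*}
Let $G$ be a countably infinite group. If some finitely generated subgroup of $G$
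is not virtually cyclic, then the flow $G^*$ is rigid. Otherwise, \ch{} implies
that it has $2^\cont$ automorphisms.
\end{theorem*}

\noindent For example, in every model of \zfc, the only autohomeomorphisms of
$(\Z^2)^*$ that commute with both coordinate shifts are the translations.

The general answer does not involve a group, and is best stated for the Boolean
algebra $\pf X$ of clopen subsets of $X^*$. We write $[A]$ for the class of
$A\sub X$, and $=^*$ and $\sub^*$ for equality and inclusion up to a finite set.
``Almost all'' means all but finitely many. A partial injection $t$ of $X$ acts on
$\pf X$ by $\hat t[A]=[t(A)]$. An isomorphism $\pf X\to\pf Y$ is \emph{trivial} if
it is induced by a bijection between cofinite subsets of $X$ and $Y$.

Let $f=\langle f_i:i\in\w\rangle$ be a sequence of partial injections of $X$. (A
finite family is made into a sequence by repetition.) For finite $F\sub X$, let
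$\partial_nF$ be the set of $x\in F$ such that, for some $i<n$, either $f_i(x)$ or
$f_i^{-1}(x)$ is defined and lies outside $F$. Put $\exp_0(k)=k$ and
$\exp_{n+1}(k)=2^{\exp_n(k)}$. We say that $f$ is \emph{wide} if there is some $n$
such that
\[
|F|\le\exp_n(|\partial_nF|)\qquad\text{for every finite }F\sub X.
\]
Thus the boundary is only required to be as large as an iterated logarithm of the
volume.

\begin{maintheorem}
Let $f$ be a sequence of partial injections of a countably infinite set $X$.
\begin{enumerate}
\item Suppose $f$ is wide. Let $Y$ be countable, and let $\Phi:\pf X\to\pf Y$ be an
isomorphism such that each $\Phi\hat f_i\Phi^{-1}$ is induced by a partial injection
of $Y$. Then $\Phi$ is trivial. In particular, every automorphism commuting with all
the $\hat f_i$ is trivial.
\item If $f$ is not wide, then \ch{} implies that $2^\cont$ automorphisms of $\pf X$
commute with all the $\hat f_i$.
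\end{enumerate}
\end{maintheorem}

The closest earlier results are these.
\begin{itemize}
\item[$\circ$] Under \ch, some nontrivial automorphism commutes with the shift
$n\mapsto n+1$ on $\pf\w$. This is due to Brian \cite[Section 12]{Brian}.

\item[$\circ$] Brian and Farah \cite{BF} characterized conjugacy under \ch{} for
single trivial automorphisms. They proved that $\pf\w$ remains countably saturated
when one trivial automorphism is added to the language, unless the underlying map
has infinitely many infinite orbits. Saturation gives part (2) in those cases.
A single map is never wide, so part (1) first appears with two.

\item[$\circ$] Rigidity theorems for quotients like $\pf\w$ usually require forcing
axioms and fail under \ch; see the survey \cite{FGVV}. A recent exception, in the
noncommutative setting, is Farah's theorem that automorphisms of the Calkin algebra
preserve the Fredholm index \cite{Farah}.

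\item[$\circ$] Alperin, Covington, and Macpherson \cite{ACM} computed the
automorphism group of $\mathrm{Sym}(\w)$ modulo the finitary permutations. Their
theorem implies that an automorphism of $\pf\w$ is trivial if it conjugates
\emph{every} trivial automorphism to a trivial one. By part (1), it is enough to
test two of them.
\end{itemize}

Most of the paper is devoted to part (1). We show first that $\Phi$ is trivial on
any set whose points can be joined to infinity by nearly disjoint rays
(Section~\ref{sec:rays}). In a wide graph these sets may be extremely sparse, so we
need more: the Path Lemma, which says that $\Phi$ is trivial on suitable unions of
long paths. In Section~\ref{sec:glue} we state this lemma and derive part (1) from
it. Its proof takes up Sections~\ref{sec:transfer} and~\ref{sec:names}. The idea is
that $\Phi$ must preserve the number of disjoint paths from a set to a well-chosen
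cut. This number is only a crude measure of size, but it is preserved
\emph{exactly}, and that suffices to give every point of a path an address that
$\Phi$ cannot change.

Part (2) is proved in Section~\ref{sec:ch}. Section~\ref{sec:cor} contains the
applications, including the theorem on groups and an answer to the first part of
Question 1 in Hart and van Mill's list \cite{HvM}.

\section{Trivial sets and tame maps}\label{sec:prelim}

In this section $X$ and $Y$ are countably infinite sets and
$\Phi:\pf X\to\pf Y$ is an isomorphism.

\begin{definition}
A partial injection $t$ of $X$ is \emph{tame} if there is a partial injection $t'$
of $Y$ with $\Phi\circ\hat t=\hat t'\circ\Phi$. A partial function $\theta$ from $X$
to $Y$ \emph{induces $\Phi$ on} $Z\sub X$ if $\Phi[A]=[\theta(A)]$ for all
$A\sub Z$. If there is such a $\theta$, then $\Phi$ is \emph{trivial on} $Z$.
\end{definition}

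\begin{lemma}\label{lem:tame}
If $t$ is tame, then $\Phi[\dom t]=[\dom t']$ and $\Phi[\ran t]=[\ran t']$, and
$t^{-1}$ is tame, as witnessed by $(t')^{-1}$. Restrictions of tame maps are tame,
and so is every partial injection that is a finite union of tame maps.
\end{lemma}
\begin{proof}
The class $[X\setminus\dom t]$ is the largest one that $\hat t$ sends to $0$, and
$[\ran t]=\hat t[X]$. The map $\hat t$ is an isomorphism from the part of the algebra
below $[\dom t]$ to the part below $[\ran t]$, and its inverse is induced by
$t^{-1}$. This gives the first sentence. If $\Phi[A]=[A']$, then the restriction of
$t'$ to $A'$ witnesses that the restriction of $t$ to $A$ is tame. In a finite union
we may therefore assume the pieces have disjoint domains, and hence disjoint ranges.
Their witnesses then have almost disjoint domains and ranges, and can be combined
after removing finitely many points.
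\end{proof}

\begin{lemma}\label{lem:basic}
The sets on which $\Phi$ is trivial are closed under subsets and finite unions. If
$\theta$ induces $\Phi$ on $Z$, then:
\begin{enumerate}
\item $\theta$ is defined and injective on a cofinite subset of $Z$;
\item any other function inducing $\Phi$ on $Z$ agrees with $\theta$ at almost all
points of $Z$;
\item if $t$ is tame, then $\theta(t(x))=t'(\theta(x))$ for almost all $x$ such that
$x,t(x)\in Z$.
\end{enumerate}
In particular, if $\Phi$ is trivial on $X$, then $\Phi$ is trivial.
\end{lemma}
\begin{proof}
The first assertion is immediate. Infinite subsets of $Z$ have infinite images, so
$\theta$ is defined almost everywhere on $Z$ and is finite-to-one there. If
infinitely many fibers had two points of $Z$, then two disjoint infinite sets would
have the same image. This proves (1). If two finite-to-one functions differ on an
infinite set, we can recursively choose an infinite subset whose two images are
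disjoint. This proves (2). For (3), note that $t'\theta t^{-1}$ induces $\Phi$ on
$Z\cap t(Z)$, and apply (2).
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\psi$ be a partial function from $W\sub X$ to $Y$. Suppose every infinite subset
of $W$ has an infinite subset $S$ with $\Phi[S]=[\psi(S)]$. Then $\psi$ induces
$\Phi$ on $W$.
\end{lemma}
\begin{proof}
Let $A\sub W$ and $\Phi[A]=[B]$. If infinitely many $x\in A$ have
$\psi(x)\in Y\setminus B$, choose $S$ among these points. Then $\Phi[S]$ is nonzero,
below $[B]$, and disjoint from $[B]$, which is impossible. So $\psi(A)\sub^*B$. If
$B\setminus\psi(A)$ is infinite, write its class as $\Phi[A_0]$ with $A_0\sub A$, and
choose $S\sub A_0$. Then $\Phi[S]$ is both below and disjoint from $[\psi(A)]$, which
is again impossible.
\end{proof}

\section{Sending points to infinity}\label{sec:rays}

A point of $X$ is invisible in $\pf X$, but a ray starting at that point is not.
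Indeed, as observed in \cite[Section 3]{BF}, one-sided infinite orbits are atoms in
the algebra of invariant elements. This is the source of all the triviality in this
paper.

\begin{lemma}\label{lem:orbits}
Let $t$ be a tame partial injection whose domain is the disjoint union of infinite
orbits $R_z=\{z,t(z),t^2(z),\dots\}$, for $z\in Z$. Then $\Phi$ is trivial on $Z$.
\end{lemma}
\begin{proof}
We have $\ran t\sub\dom t$ and $Z=\dom t\setminus\ran t$. By Lemma~\ref{lem:tame},
$\ran t'\sub^*\dom t'$ and $\Phi[Z]=[\dom t'\setminus\ran t']$. The forward
$t'$-orbits $R'_y$ of the points $y\in\dom t'\setminus\ran t'$ are pairwise disjoint,
and each finite one ends in the finite set $\ran t'\setminus\dom t'$. Let $Z'$
consist of those $y$ whose orbit is infinite, so that $\Phi[Z]=[Z']$. Write
$R_J=\bigcup_{z\in J}R_z$, and define $R'_J$ likewise.

Call $a\in\pf X$ invariant if its images under $t$ and $t^{-1}$ are both below $a$,
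and similarly in $\pf Y$. If $A\sub R_Z$ and $[A]$ is invariant, then $A$ splits only
finitely many pairs $\{x,t(x)\}$. So $A$ contains or misses almost every $R_z$, and
meets each of the others in a finite or cofinite subset. Hence $J\mapsto[R_J]$ is an
order isomorphism from $\mathcal P(Z)$ onto the invariant elements below $[R_Z]$. The
same holds for $Z'$ and $R'$.

The element $\Phi^{-1}[R'_{Z'}]$ is invariant and lies between $[Z]$ and $[R_Z]$, so
it equals $[R_{Z_0}]$ for some cofinite $Z_0\sub Z$. Thus $\Phi$ gives an order
isomorphism $\mathcal P(Z_0)\to\mathcal P(Z')$. Such an isomorphism comes from a
bijection $\theta:Z_0\to Z'$, so $\Phi[R_J]=[R'_{\theta(J)}]$ for all $J\sub Z_0$.
Taking the meet with $\Phi[Z]=[Z']$ gives $\Phi[J]=[\theta(J)]$.
\end{proof}

From here through Section~\ref{sec:names}, we assume the hypotheses of part (1) of
the Main Theorem. Fix $d$ witnessing that $f$ is wide, and write
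$\partial=\partial_d$ and $E=\exp_d$, so that
\begin{equation}\label{eq:wide}
|F|\le E(|\partial F|)\qquad\text{for all finite }F\sub X.\tag{$*$}
\end{equation}
List the maps $f_i^{\pm1}$, for $i<d$, as $g_0,\dots,g_{r-1}$. They are all tame.
Make $X$ into a graph of degree at most $r$ by joining each $x$ to each
$g_i(x)\neq x$. Then $\partial F$ is the set of points of $F$ with a neighbor outside
$F$. Points in different components are at infinite distance.

By \eqref{eq:wide}, the union of the finite components has at most $E(0)$ points. We
delete these points, so that every nonempty finite set has nonempty boundary.

\begin{lemma}\label{lem:linked}
If $|Z\cap F|\le2|\partial F|$ for every finite connected $F\sub X$, then $\Phi$ is
trivial on $Z$.
\end{lemma}
\begin{proof}
Both sides of the inequality are additive over the components of $F$, so it holds for
all finite $F$.

Let $K\sub X$ be finite. We claim there are paths from all the points of $Z\cap K$ to
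$X\setminus K$ such that no point of $K$ lies on more than two of them. By the
integral max-flow min-cut theorem, it suffices to check that $|Z_0|\le2|T|$ whenever
$Z_0\sub Z\cap K$ and $T\sub K$ meets every path from $Z_0$ to $X\setminus K$. Let $F$
consist of $T$ and all points reachable from $Z_0$ by a path avoiding $T$. Then
$Z_0\sub F\sub K$ and $\partial F\sub T$, which gives the inequality.

Let $K$ increase to $X$ and pass to a diagonal limit. We get a ray starting at each
$z\in Z$, with no point on more than two rays. Lift these to disjoint rays in
$X\times\{0,1\}$, the ray of $z$ starting at $(z,0)$. The successor map of the lifted
rays is a finite union of restrictions of maps $(x,a)\mapsto(g_i(x),b)$. So it is
tame for the isomorphism $\pf{X\times\{0,1\}}\to\pf{Y\times\{0,1\}}$ that acts as
$\Phi$ on each layer. By Lemma~\ref{lem:orbits} this isomorphism is trivial on
$Z\times\{0\}$, which means that $\Phi$ is trivial on $Z$.
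\end{proof}

\section{The Path Lemma, part 1: a gluing argument}\label{sec:glue}

A path is \emph{induced} if only its consecutive points are adjacent. We identify a
path with its set of points.

\begin{lemma}[Path Lemma]\label{lem:path}
Let $I_0,I_1,\dots$ be finite induced paths in $X$, and suppose that no point lies on
infinitely many of them. Then $\Phi$ is trivial on $\bigcup_{k\in N}I_k$ for some
infinite $N\sub\w$.
\end{lemma}

We postpone the proof, and first explain why this is enough.

\begin{proof}[Proof of part (1) of the Main Theorem]
Choose a rooted spanning tree in each component of $X$. Each point counts as its own
ancestor and descendant. Let $v_0,v_1,\dots$ list the points that have infinitely
many descendants; the roots are among them. Recursively choose a descendant $z_k$ of
$v_k$ at distance greater than $E(k)$ from $z_0,\dots,z_{k-1}$, and let
$Z=\{z_k:k\in\w\}$.

Suppose a finite connected set $F$ meets $Z$, and let $k$ be greatest with
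$z_k\in F$. If $F$ contains another point of $Z$, then $|F|>E(k)$, so
$|\partial F|\ge k+1\ge|Z\cap F|$ by \eqref{eq:wide}. Otherwise
$|Z\cap F|=1\le|\partial F|$. By Lemma~\ref{lem:linked}, some $\theta$ induces $\Phi$
on $Z$.

For $x\in X$, let $v_{k(x)}$ be the nearest ancestor of $x$ on our list. The function
$k(\cdot)$ is finite-to-one, because the trees are locally finite. Let $P_x$ be a
shortest path from $z_{k(x)}$ to $x$ in the subgraph induced on the descendants of
$v_{k(x)}$. This is an induced path. If $u\in P_x$, then $v_{k(x)}$ is an ancestor of
$u$, so each $u$ lies on only finitely many $P_x$. Write $P_x$ as $x_0,\dots,x_m$,
with $x_0=z_{k(x)}$ and $x_{j+1}=g_{i_j}(x_j)$, and put
\[
\psi(x)=g'_{i_{m-1}}\circ\dots\circ g'_{i_0}\circ\theta\,(x_0)
\]
whenever the right side is defined.

Let $A\sub X$ be infinite. By the Path Lemma, there is an infinite $S\sub A$ such that
some $\chi$ induces $\Phi$ on $W=Z\cup\bigcup_{x\in S}P_x$. By
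Lemma~\ref{lem:basic}, outside some finite set we have $\chi(u)=\theta(u)$ for
$u\in Z$, and $\chi(g_i(u))=g_i'(\chi(u))$ whenever $u,g_i(u)\in W$. Almost every
$P_x$ avoids this finite set. Hence $\psi(x)=\chi(x)$ for almost all $x\in S$, and
$\Phi[S]=[\psi(S)]$. By Lemma~\ref{lem:dense}, $\psi$ induces $\Phi$ on $X$.
\end{proof}

\section{The Path Lemma, part 2: cuts and transfer}\label{sec:transfer}

Fix paths $I_k$ as in the Path Lemma. We enclose each of them in a finite region,
with a cut on which $\Phi$ is already known to be trivial. Given finite sets
$C_k\sub U_k$ and $A\sub U_k$, let
\[
\rho_k(A)=\text{the largest number of pairwise disjoint paths in $U_k$ from $A$ to $C_k$}.
\]
Paths with one point are allowed.

\begin{lemma}\label{lem:cuts}
After passing to a subsequence of the $I_k$, there are finite connected sets
$U_k\supseteq I_k$, at pairwise distance greater than $1$, and sets $C_k\sub U_k$, such
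that:
\begin{enumerate}
\item $\Phi$ is trivial on $C=\bigcup_kC_k$;
\item if $J$ is a nonempty subpath of $I_k$, then $\rho_k(J)\ge1$ and
$|J|\le\exp_{d+1}(\rho_k(J))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $U_j$ and $C_j$ are chosen for $j<k$, and let $s_k=\sum_{j<k}|C_j|$. Let $K$ be
the finite set of points within distance $1+E(s_k)$ of $\bigcup_{j<k}U_j$. Take as
$I_k$ a later term of the given sequence whose distance from $K$ exceeds $E(2r|K|)$.

For finite $U\sub X\setminus K$, let $\partial^KU$ be the set of points of $U$ with a
neighbor outside $U\cup K$. Choose a finite $U_k$ with
$I_k\sub U_k\sub X\setminus K$ that minimizes $|\partial^KU_k|$. Passing to the
component containing $I_k$, we may take $U_k$ connected. Let $C_k=\partial^KU_k$.

For any finite $F$ we have
$\partial^K\big(U_k\cup(F\setminus K)\big)\sub(C_k\setminus F)\cup\partial F$. So
minimality gives $|C_k\cap F|\le|\partial F|$. Now let $F$ be finite and connected, and
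let $k$ be greatest such that $F$ meets $C_k$. If $F$ also meets an earlier $C_j$, then
$|F|>E(s_k)$, and so $|\partial F|>s_k$. Either way $|C\cap F|\le2|\partial F|$, and (1)
follows from Lemma~\ref{lem:linked}.

For (2), Menger's theorem gives a set $T\sub U_k$ of size $\rho_k(J)$ meeting every
path in $U_k$ from $J$ to $C_k$. Consider the set consisting of $T$ and all points
reachable from $J$ by a path in $U_k\setminus T$, and let $F$ be its component
containing $J$. A point of $F\setminus T$ is not in $C_k$, so all its neighbors lie in
$F\cup K$. Thus every point of $\partial F$ is in $T$ or is adjacent to $K$.

If no point of $F$ is adjacent to $K$, then $|\partial F|\le|T|$. Otherwise $F$ contains
a path from $I_k$ to a neighbor of $K$, so $|F|>E(2r|K|)$, and
\[
2r|K|<|\partial F|\le|T|+r|K|.
\]
Then $r|K|<|T|$. In both cases $1\le|\partial F|\le2|T|$. Hence $|T|\geq1$, and
$|J|\le|F|\le E(2|T|)\le\exp_{d+1}(|T|)$.
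\end{proof}

Let $U=\bigcup_kU_k$, and write $U_N=\bigcup_{k\in N}U_k$ for $N\sub\w$. Fix $U'\sub Y$
with $\Phi[U]=[U']$. Let $h_i$ be the restriction of $g_i$ to $U\cap g_i^{-1}(U)$. It is
tame, and we may take $h_i'$ to be a partial injection of $U'$. The $h'_i$ make $U'$
into a graph. Dropping finitely many $k$, fix an injection $\theta:C\to U'$ that induces
$\Phi$ on $C$.

\begin{lemma}\label{lem:match}
After discarding finitely many $U_k$ and finitely many finite components of $U'$, the
components of $U'$ are finite and can be listed as $U'_k$, in such a way that
$U'_k\cap\theta(C)=\theta(C_k)$ for all $k$, and
$\Phi[U_N]=[\bigcup_{k\in N}U'_k]$ for all $N$.
\end{lemma}
\begin{proof}
Call an element below $[U]$ invariant if it lies above its image under every $h_i$, and
likewise below $[U']$. Since the family of the $h_i$ is closed under inverses, on either
side these are the classes of the sets that split only finitely many edges. The
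invariant elements below $[U]$ are the $[U_N]$, and $\Phi$ maps them onto the invariant
elements below $[U']$. In particular, every nonzero invariant element below $[U']$ has
uncountably many invariant elements below it, and has nonzero meet with $[\theta(C)]$.

A subset of a connected graph is determined up to complement by the edges it splits. So
there would be only countably many invariant elements below an infinite component of
$U'$. Hence all the components are finite, and the invariant elements are the classes of
unions of components. The union of the components that miss $\theta(C)$ is invariant, so
it is finite.

We now have two partitions of $\theta(C)$ into finite sets: the sets $\theta(C_k)$, and
the traces of the components of $U'$. Since $\theta$ induces $\Phi$ on $C$, every union
of pieces of one partition is almost equal to a union of pieces of the other. Suppose
infinitely many pieces of one partition each met two pieces of the other. Then we could
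recursively choose a union of pieces of the second partition that splits infinitely many
pieces of the first, a contradiction. So the two partitions have almost all their pieces
in common, and the lemma follows.
\end{proof}

We compare $U_k$ with $U_k'$ by means of the following language. It has \emph{set
variables} $A,B,\dots$ and \emph{number variables} $m,n,\dots$, and both kinds may be
quantified. The atomic formulas are
\[
A\sub B,\qquad B=h_i(A),\qquad|A\cap C|=n,\qquad R(n_1,\dots,n_m),
\]
where $R$ may be any relation on $\w$. Number variables range over $\w$. In $U_k$, set
variables range over the subsets of $U_k$, and $C$ means $C_k$. In $U_k'$, they range
over the subsets of $U'_k$, and $h_i$ and $C$ mean $h_i'$ and $\theta(C_k)$. The next
lemma is a version of the Feferman--Vaught argument \cite{FV}.

\begin{lemma}\label{lem:transfer}
Let $\varphi$ be a formula. Let $\bar A$ be a tuple of subsets of $U$, let $\bar A'$ be a
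tuple of subsets of $U'$ representing their images under $\Phi$, and let $\bar n(k)$ be
any sequence of tuples of numbers. Then for almost all $k$,
\[
U_k\models\varphi(\bar A\cap U_k,\bar n(k))\quad\Longleftrightarrow\quad
U'_k\models\varphi(\bar A'\cap U'_k,\bar n(k)).
\]
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Given $A,B\sub U$, let $N=\{k:A\cap U_k\sub B\}$. Then
$[A]\wedge[U_N]\le[B]$. Applying $\Phi$ and Lemma~\ref{lem:match}, we get
$A'\cap U'_k\sub B'$ for almost all $k\in N$. The converse is proved in the same way,
using $\Phi^{-1}$. This handles $A\sub B$, and it also handles $B=h_i(A)$, because
$\Phi[h_i(A)]=[h_i'(A')]$. Next, $A'\cap\theta(C)=^*\theta(A\cap C)$, so
$|A\cap C_k|=|A'\cap\theta(C_k)|$ for almost all $k$. Relations between numbers and
Boolean connectives are immediate.

Suppose $\varphi$ is $\exists B\,\varphi_0$. For each $k$ at which the left side holds,
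choose a witness $B_k\sub U_k$, and let $B=\bigcup_kB_k$. By the inductive hypothesis, a
representative of $\Phi[B]$ supplies witnesses on the right for almost all of these $k$.
The converse again uses $\Phi^{-1}$. For a number quantifier, add a sequence of witnesses
to $\bar n(k)$.
\end{proof}

\section{The Path Lemma, part 3: giving every point a name}\label{sec:names}

In this section we work in a single $U_k$, and drop the subscript from $I_k$ and
$\rho_k$. Let $p_0$ be an endpoint of $I$, and order $I$ starting from $p_0$. We call a
property \emph{expressible} if it is defined in $U_k$ by a formula that has $I$ and
$\{p_0\}$ as parameters and \emph{does not depend on $k$}.

Points are represented by singletons. Adjacency and connectedness are expressible in the
usual way, as is the closure of a set under an expressible relation. The order on $I$ is
expressible because $I$ is induced: $x\le y$ if and only if every connected subset of $I$
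containing $p_0$ and $y$ contains $x$.

The relation $\rho(A)=n$ is also expressible. Indeed, $\rho(A)\ge n$ if and only if there
are $B\sub C_k$ with $|B|=n$, and sets $D_0,\dots,D_{r-1}$, such that the union of the
restrictions of the $h_i$ to the $D_i$ is a partial injection $t$, the range of $t$ misses
$B$, and the forward $t$-orbit of each point of $B$ meets $A$.

We need one classical fact about $\rho$: it is the rank function of a matroid on $U_k$
\cite{Perfect}. In particular $\rho(T)\le|T|$, adding a point raises $\rho$ by $0$ or $1$,
and if $\rho(T)<\rho(A)$ then $\rho(T\cup\{x\})=\rho(T)+1$ for some $x\in A$.

\begin{definition}
For $p\le q$ in $I$, let $\rho(p,q)$ be the rank of the half-open interval $[p,q)$. For
$w\ge1$, a \emph{$w$-step} goes from $p$ to the least $q$ with $\rho(p,q)=w$, if there is
one. We write $p\to^a_wq$ if $a\le\exp_{d+1}(w)$ and $q$ is reached from $p$ by exactly
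$a$ successive $w$-steps.
\end{definition}

Our language can count only subsets of $C_k$. The next lemma shows that it can
nevertheless count steps. The device of counting with binary numerals is due to Meyer and
Stockmeyer; see \cite{Stockmeyer}.

\begin{lemma}\label{lem:count}
The relation $p\to^a_wq$ is expressible, with $p,q,a,w$ as variables.
\end{lemma}
\begin{proof}
Let $M$ be the set of points reached from $p$ by zero or more $w$-steps, and let $M_0$
consist of those $m\in M$ from which another step is possible. If that step goes to
$m^+$, call $[m,m^+)$ the \emph{block} of $m$. These notions are expressible in terms of
$p$ and $w$. The blocks are disjoint, and each has rank $w$.

For $A\sub M_0$, let $\tau(A)$ be the largest rank of a set $T$ that is covered by the
blocks of the points of $A$ and meets each block at most once. The relation $\tau(A)=n$ is
expressible, and
\[
\min(|A|,w)\le\tau(A)\le|A|.
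\]
To see the first inequality, build $T$ one block at a time: while $\rho(T)<w$, any unused
block contains a point that raises the rank. It follows that for $n<w$ we have $|A|=n$ if
and only if $\tau(A)=n$. Also, $|A|=w$ if and only if removing some point of $A$ leaves
$w-1$ points. So ``$|A|=n$'' is expressible for all $A\sub M_0$ and $n\le w$.

Suppose that it is expressible for $n\le\ell$, where $\ell=\exp_j(w)$. Given
$n\le2^\ell$, write $n=b\ell+s$ with $s<\ell$. Then $|A|=n$ if and only if $A$ can be cut
into consecutive runs of $\ell$ points, followed by a remainder of $s$ points, and can be
labelled with $0$'s and $1$'s so that the runs spell the $\ell$-digit binary numerals of
$0,1,\dots,b-1$ in order.

This condition is expressible. The first points of the runs, the remainder, and the
labelling are given by set variables. The sizes of the runs and of the remainder are at
most $\ell$. The statement ``this run spells $m$'' says that for each $i<\ell$, the point
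with exactly $i$ predecessors in the run carries digit $i$ of $m$. Finally we say that the
first run spells $0$, the last spells $b-1$, and each run after the first spells one more
than the run before it; or, if $b=0$, that there are no runs.

After $d+1$ repetitions, ``$|A|=n$'' is expressible for $n\le\exp_{d+1}(w)$. Now
$p\to^a_wq$ holds if and only if $a\le\exp_{d+1}(w)$, $q\in M$, and $|M\cap[p,q)|=a$.
\end{proof}

\begin{lemma}\label{lem:name}
There is an expressible relation $\Name(z,n)$ such that each point of $I$ is, for some
$n$, the only $z\in U_k$ satisfying $\Name(z,n)$.
\end{lemma}
\begin{proof}
Given $x\in I$, we approach $x$ from $p_0$ by steps of decreasing rank. Suppose $p_j\le x$
is defined, and let $w_j=\rho(p_j,x)$. If $p_j=x$, stop and put $m=j$. Otherwise
$w_j\ge1$, by Lemma~\ref{lem:cuts}. Take as many $w_j$-steps from $p_j$ as possible
without passing $x$. Let $a_j$ be their number, and let $p_{j+1}$ be the point reached. No
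further step is possible without passing $x$, so $\rho(p_{j+1},x)<w_j$. Also,
\[
a_j\le|[p_j,x)|\le\exp_{d+1}(w_j)
\]
by Lemma~\ref{lem:cuts}. Thus $p_j\to^{a_j}_{w_j}p_{j+1}$ for $j<m$, and
$w_0>w_1>\dots>w_m=0$. Fix a coding of finite sequences by numbers, and let $n(x)$ be the
code of $\langle w_0,a_0,\dots,w_{m-1},a_{m-1},w_m\rangle$.

Let $\Name(z,n)$ say that $n$ codes a sequence $\langle w_0,a_0,\dots,a_{m-1},w_m\rangle$,
that $z\in I$ and $\rho(p_0,z)=w_0$, and that there is a set $P$ with
$p_0\in P\sub[p_0,z]$ and the following property:
\begin{quote}
for all $p\in P$ and $j<m$, if $\rho(p,z)=w_j$, then there is $q\in P$ with
$p\to^{a_j}_{w_j}q$ and $\rho(q,z)=w_{j+1}$.
\end{quote}
This is a single formula, by Lemma~\ref{lem:count} and because decoding $n$ involves only
relations between numbers.

Since the $w_j$ are distinct, $P=\{p_0,\dots,p_m\}$ witnesses $\Name(x,n(x))$. Conversely,
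suppose $P$ witnesses $\Name(z,n(x))$. There is at most one $q$ with $p\to^a_wq$, so
induction on $j$ shows that $p_j\in P$ and $\rho(p_j,z)=w_j$ for all $j\le m$. In
particular $x=p_m\le z$ and $\rho(x,z)=0$. Nonempty intervals have positive rank, so $z=x$.
\end{proof}

\begin{proof}[Proof of the Path Lemma]
Pass to the subsequence given by Lemmas~\ref{lem:cuts} and~\ref{lem:match}. Let
$W=\bigcup_kI_k$, and let $O$ contain the chosen endpoint of each $I_k$. Fix
$W',O'\sub U'$ representing $\Phi[W]$ and $\Phi[O]$, and interpret $\Name$ in $U'_k$ using
the parameters $W'\cap U_k'$ and $O'\cap U'_k$. For $x\in I_k$, let $\psi(x)$ be the unique
$y$ such that $U'_k\models\Name(y,n(x))$, provided there is exactly one.

Every infinite subset of $W$ has an infinite subset $S=\{x_k:k\in N\}$ with $x_k\in I_k$.
Choose $S'\sub\bigcup_{k\in N}U'_k$ with $\Phi[S]=[S']$. For $k\in N$, the structure $U_k$
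satisfies ``$S\cap U_k$ is a singleton, and its element is the only $z$ with
$\Name(z,n(x_k))$.'' By Lemma~\ref{lem:transfer}, $U'_k$ satisfies the same statement about
$S'\cap U'_k$ for almost all $k\in N$. Hence $S'=^*\psi(S)$. By Lemma~\ref{lem:dense},
$\psi$ induces $\Phi$ on $W$.
\end{proof}

\section{When the graph is not wide}\label{sec:ch}

We turn to part (2). The argument is the familiar diagonalization behind the saturation of
reduced products \cite{JO}, carried out while fixing every subset of the boundary.

\begin{proof}[Proof of part (2) of the Main Theorem]
Suppose $f$ is not wide. We first find pairwise disjoint finite sets $F_n$ with
$|F_n|>\exp_n(|\partial_nF_n|)$. Let $K=\bigcup_{j<n}F_j$, and choose $N\ge n$ such that
$\exp_N(w)\ge|K|+\exp_n(w+2n|K|)$ for all $w$. Some finite $F$ has
$|F|>\exp_N(|\partial_NF|)$. Then $F_n=F\setminus K$ works, because
$|\partial_nF_n|\le|\partial_NF|+2n|K|$.

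Let $V=\bigcup_nF_n$ and $D=\bigcup_n\partial_nF_n$. Let $e_i$ be the restriction of $f_i$
to those $x$ for which $x$ and $f_i(x)$ lie in the same $F_n$.

For tuples $\bar A,\bar B$ of subsets of $F_n$, of the same length, write
$\bar A\equiv^m_0\bar B$ if for all indices $a,b$ and all $i<m$,
\[
A_a\cap D=B_a\cap D,\qquad A_a\sub A_b\Leftrightarrow B_a\sub B_b,\qquad
A_b=e_i(A_a)\Leftrightarrow B_b=e_i(B_a).
\]
Write $\bar A\equiv^m_{j+1}\bar B$ if for each $A\sub F_n$ there is $B\sub F_n$ with
$(\bar A,A)\equiv^m_j(\bar B,B)$, and vice versa. These are equivalence relations. They
persist when $m$ or $j$ is decreased, and when both tuples are reindexed or shortened in
the same way. If $w=|\partial_nF_n|$, then by induction on $j$, the number of
$\equiv^m_j$-classes of $s$-tuples is at most
\[
\exp_{j+1}\big((s+j)w+(m+1)(s+j)^2\big).
\]
For fixed $m,j,s$, this is less than $|F_n|$ for almost all $n$.

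Call a nonempty set $p$ of pairs of subsets of $V$ \emph{good} if, for any finitely many
pairs $(A_a,B_a)\in p$ and any $m$, we have $\bar A\cap F_n\equiv^m_m\bar B\cap F_n$ for
almost all $n$. The set $\{(\emptyset,\emptyset)\}$ is good, and unions of chains of good
sets are good. Suppose $p=\{(A_a,B_a):a\in\w\}$ is good. Write $\bar A^m_n$ for
$\langle A_a\cap F_n:a<m\rangle$, and similarly $\bar B^m_n$.

\smallskip
\noindent\textbf{Claim 1.} For each $A\sub V$ there is a $B$ such that $p\cup\{(A,B)\}$ is
good. Symmetrically, for each $B$ there is such an $A$.

\smallskip
\noindent\emph{Proof of Claim.} Let $m(n)$ be the largest $m\le n$ with
$\bar A^m_n\equiv^m_{m+1}\bar B^m_n$. Since $p$ is good, $m(n)\to\infty$. With $m=m(n)$,
choose $B\cap F_n$ so that $(\bar A^m_n,A\cap F_n)\equiv^m_m(\bar B^m_n,B\cap F_n)$.
\hfill$\dashv$

\smallskip
\noindent\textbf{Claim 2.} There are $A,\tilde A,B\sub V$ with $[A]\ne[\tilde A]$ such that
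both $p\cup\{(A,B)\}$ and $p\cup\{(\tilde A,B)\}$ are good.

\smallskip
\noindent\emph{Proof of Claim.} Let $m=m(n)$ tend to infinity so slowly that, for almost
all $n$, there are fewer than $|F_n|$ classes of $(m+1)$-tuples under $\equiv^m_m$. For
these $n$ choose distinct $x_n,\tilde x_n\in F_n$ with
$(\bar A^m_n,\{x_n\})\equiv^m_m(\bar A^m_n,\{\tilde x_n\})$. Let $A$ be the set of the
$x_n$, let $\tilde A$ be the set of the $\tilde x_n$, and obtain $B$ from $A$ by Claim 1.
\hfill$\dashv$

\smallskip
Using \ch, list the subsets of $V$ in order type $\w_1$. Build a binary tree of height
$\w_1$ of countable good sets, increasing along branches. At stage $\xi+1$, use Claim 1 to
put the $\xi$th set into the domain and the range, and then use Claim 2 to branch. At limit
stages take unions. The union along any branch is a good relation with full domain and
range. It preserves $\sub^*$ in both directions, so it induces an automorphism $\Phi$ of
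$\pf V$. This automorphism commutes with each $\hat e_i$, and
$\Phi(a)\wedge[D]=a\wedge[D]$ for all $a$. By Claim 2, distinct branches give distinct
automorphisms, so we obtain $2^{\aleph_1}=2^\cont$ of them.

The identity $\Phi(a)\wedge[D]=a\wedge[D]$ gives both $\Phi[D]\ge[D]$ and
$\Phi^{-1}[D]\ge[D]$. So $\Phi$ fixes $[D]$, and hence it fixes every element below $[D]$.
Extend $\Phi$ to $\pf X$ by the identity on $X\setminus V$. It then fixes every element
below $[D']$, where $D'=D\cup(X\setminus V)$.

Finally, let $u_i=f_i\setminus e_i$. If $n>i$, then every point of $F_n$ in the domain or
range of $u_i$ belongs to $\partial_nF_n$. So this domain and range are almost contained in
$D'$, and therefore $\hat u_i\circ\Phi=\hat u_i=\Phi\circ\hat u_i$. As
$\hat f_i(a)=\hat e_i(a)\vee\hat u_i(a)$, it follows that $\Phi$ commutes with $\hat f_i$.
\end{proof}

\section{Some consequences}\label{sec:cor}

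We begin with the theorem on groups from the introduction, in its algebraic form. Finite
groups count as virtually cyclic.

\begin{theorem}\label{thm:groups}
Let a countably infinite group $G$ act on $\pf G$ by left translation. If $G$ has a
finitely generated subgroup that is not virtually cyclic, then every automorphism commuting
with the action is trivial. Otherwise \ch{} implies that $2^\cont$ automorphisms commute
with the action.
\end{theorem}
\begin{proof}
Suppose $H\le G$ is finitely generated and not virtually cyclic, and fix a Cayley graph of
$H$. By \cite{WvdD}, its sphere of radius $R$ has more than $R$ points, for every $R$. The
inequality of Coulhon and Saloff-Coste \cite{CSC} says that, for some $c>0$, every finite
$F\sub H$ has at least $c|F|/R$ boundary points whenever the ball of radius $R$ has at least
$2|F|$ points. Together these give $|F|\le c'|\partial F|^2$ for a constant $c'$. Summing
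over the right cosets of $H$, the same inequality holds for all finite $F\sub G$. So the
left translations form a wide family.

Suppose instead that every finitely generated $H\le G$ is virtually cyclic. If $H$ is
finite, then finite unions of right cosets of $H$ have empty boundary with respect to its
generators. If $H$ is infinite, write $H=T\langle t\rangle$, where $T$ is finite and $t$ has
infinite order. The sets $T\{t^i:|i|\le m\}$ then have boundaries of bounded size. In both
cases there are arbitrarily large sets with bounded boundary, so the family is not wide.
\end{proof}

\begin{corollary}
If $G$ is finitely generated and one-ended, then the automorphisms of the flow $G^*$ are
exactly the right translations. In particular, the automorphism group of $\pf\w$ has a
maximal abelian subgroup isomorphic to $\Z^2$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:groups}, an automorphism is induced by some $\theta$, and by
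Lemma~\ref{lem:basic} we have $\theta(sx)=s\theta(x)$ for each generator $s$ and almost all
$x$. So the function $x\mapsto x^{-1}\theta(x)$ takes the same value at both ends of almost
every edge of the Cayley graph. Since $G$ is one-ended, this function is constant on a
cofinite set.
\end{proof}

Groups are far from the dividing line in the Main Theorem. Regions in the plane show where
it lies.

\begin{corollary}
Let $h:\w\to\w\setminus\{0\}$ be nondecreasing, and equip
$X_h=\{(x,y)\in\w^2:y<h(x)\}$ with its horizontal and vertical partial shifts. If there is
$d$ such that $x\le\exp_d(h(x))$ for all $x$, then every automorphism of $\pf{X_h}$ commuting
with both shifts is trivial. Otherwise \ch{} implies that there are $2^\cont$ such
automorphisms.
\end{corollary}
\begin{proof}
Suppose there is such a $d$, and let $F$ be finite with $k$ boundary points. Each row meeting
$F$ contains a boundary point, so $F$ meets at most $k$ rows. If column $x$ meets $F$, then
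either it contains a boundary point, or it is contained in $F$. In the latter case
$h(x)\le k$, so $x\le\exp_d(k)$. Thus $|F|\le k(k+\exp_d(k)+1)$, and the shifts form a wide
family. Conversely, columns $0$ through $x$ form a set with more than $x$ points and exactly
$h(x)$ boundary points. So if the family is wide, then such a $d$ exists.
\end{proof}

Lastly, let $\Aut$ be the automorphism group of $\pf\w$, and let $\Triv$ be the subgroup of
trivial automorphisms. Hart and van Mill \cite[Question 1]{HvM} ask whether $\Triv$ can be a
proper normal subgroup of $\Aut$, and if not, what its index can be. The statement about the
normalizer below can also be deduced from \cite{ACM}; the new point is that two
automorphisms suffice to test triviality.

\begin{corollary}
There are commuting permutations $s,t$ of $\w$ such that $\Phi\in\Aut$ is trivial if and only
if $\Phi^{-1}\hat s\Phi$ and $\Phi^{-1}\hat t\Phi$ are both trivial. Hence $\Triv$ is its own
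normalizer in $\Aut$. Moreover, if $\Triv\ne\Aut$, then
$[\Aut:\Triv]=|\Aut|\ge\cont$.
\end{corollary}
\begin{proof}
Identify $\w$ with $\Z^2$ and let $s$ and $t$ be the coordinate shifts. They form a wide
family, which gives the first two assertions.

Let $\Phi\notin\Triv$. The group $\mathrm{Sym}(\w)$ acts on the left cosets of $\Triv$, and
the stabilizer of $\Phi\,\Triv$ is $H=\{\pi:\Phi^{-1}\hat\pi\Phi\in\Triv\}$. This is a proper
subgroup, since it omits $s$ or $t$, and it contains all the finitary permutations. So it
cannot contain the pointwise stabilizer of a finite set. By the theorem of Dixon, Neumann, and
Thomas \cite{DNT}, every subgroup of $\mathrm{Sym}(\w)$ of index less than $\cont$ contains
such a stabilizer. Therefore $[\Aut:\Triv]\ge\cont=|\Triv|$, and so $[\Aut:\Triv]=|\Aut|$.
\end{proof}

The comments to the same question also ask whether $\Aut$ can be generated by $\Triv$ together
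with a finite, nonzero number of nontrivial automorphisms. Our results do not address this.

\end{document}
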